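# Exotic Lagrangian tori in Grassmannians by counting disks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castronovo proved that Gr(3,6) contains six non-displaceable monotone Lagrangian tori, no two of which are Hamiltonian isotopic. We give a short proof that uses no cluster algebras, mirror symmetry, resolutions of singularities, wall-crossing or computer calculation. To each nonempty set of cells in a $k\times(n-k)$ grid we attach a non-displaceable monotone torus in Gr(k,n), and we list its Maslov index 2 disks using one-variable complex analysis. In Gr(3,6), the number of disks distinguishes eleven tori.

## 1. Introduction

### Previous results

The Gelfand–Cetlin system gives a monotone Lagrangian torus in Gr(k,n). Nishinou, Nohara and Ueda [NNU] computed its disk potential and proved that it is non-displaceable. The main theorem of [Ca] is the following.

> **Theorem** (Castronovo). Gr(3,6) contains at least six monotone Lagrangian tori that are non-displaceable and pairwise inequivalent under Hamiltonian isotopy.

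His proof takes 34 toric degenerations from the cluster duality of Rietsch and Williams. A computer finds small resolutions for 32 of them, so that [NNU] applies. The tori are then distinguished by the $f$-vectors of nine-dimensional Newton polytopes and by the critical points of the Marsh–Rietsch mirror. I know of no other proof.

Cho, Kim, Kim and Park [CKKP] construct infinitely many monotone tori in simply laced partial flag varieties whose cluster algebra has infinite type. This excludes Gr(3,6), which has type $D_4$, and their theorem does not assert non-displaceability. For smooth toric Fano manifolds, Pascaleff and Tonkonog [PT] construct exotic tori and compute their potentials by a Floer-theoretic wall-crossing theorem.

### What is new

Let $d=k(n-k)\ge2$, and let $G$ be the set of cells $(i,j)$ of the $k\times(n-k)$ grid. Form a directed graph on $G\cup\{*\}$ with arrows
$$(i,j)\to(i+1,j),\qquad (i,j)\to(i,j+1),\qquad *\to(1,1),\qquad (k,n-k)\to * .$$
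It has $m=2d-n+2$ arrows. To an arrow $a:p\to q$ attach the vector $r_a=e_q-e_p\in\mathbb Z^G=\mathbb Z^d$, where $e_*=0$.

Let $A\subset G$ be nonempty. An arrow is *entering* if only its head lies in $A$, *leaving* if only its tail does, and *neutral* otherwise. Let $m_+,m_-,m_0$ be the numbers of arrows of these three kinds. Let $S_+,S_-,S_0$ be the corresponding sums of Laurent monomials $x^{r_a}$. Every cell lies on a directed cycle through $*$, so $m_\pm\ge1$.

**Theorem 1.** *For every nonempty $A\subset G$ there is a non-displaceable monotone Lagrangian torus $L_A\subset \mathrm{Gr}(k,n)$ with disk potential*
$$W_A=y+S_0(x)+\frac{S_+(x)S_-(x)}{y}.$$
*In particular, the number*
$$N(L_A)=1+m_0+m_+m_-=m+(m_+-1)(m_--1)$$
*is an invariant of $L_A$ under symplectomorphisms of $\mathrm{Gr}(k,n)$.*

The monomials of $W_A$ are identified with classes in $H_1(L_A)$ in Section 3.

**Corollary 2.** *Gr(3,6) contains at least eleven non-displaceable monotone Lagrangian tori, no two of which are related by a symplectomorphism. In general, Gr(k,n) contains at least $\lceil d/2\rceil$.*

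*Proof.* Use only cells with $i+j$ even. No arrow joins two such cells, so $m_+$ and $m_-$ are the sums of the in-degrees and of the out-degrees over $A$.

For Gr(3,6) we have $m=14$. The pair (in-degree, out-degree) is $(1,1)$ at the cells 13 and 31, $(2,2)$ at 22, $(1,2)$ at 11, and $(2,1)$ at 33. This gives:

| $A$ | $m_+=m_-$ | $N(L_A)$ |
|---|---|---|
| 13 | 1 | 14 |
| 22 | 2 | 15 |
| 22, 13 | 3 | 18 |
| 22, 13, 31 | 4 | 23 |
| 11, 22, 33 | 5 | 30 |
| 11, 22, 33, 13 | 6 | 39 |
| 11, 22, 33, 13, 31 | 7 | 50 |

Adding the cell 11 to each of the first four sets gives $N=16,20,26,34$.

In general, add the $\lceil d/2\rceil$ even cells one at a time. Each step increases both $m_+$ and $m_-$, and hence $N$. ∎

Corollary 2 contains Castronovo's theorem. I do not claim that our tori coincide with his, and his separate results on the Fukaya category of Gr(2,n) are not treated here.

### The idea and its sources

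Castronovo takes one torus from each of many degenerations. We take many tori from one classical degeneration, and choose them so that the area of a holomorphic disk is a sum of nonnegative integers (Lemma 4). The disks of area 1 can then be read off.

The tori are of Chekanov type [Ch, EP, Au, Ty], and are analogues of the toric mutations of [PT]. Counting disks by projecting to a line follows [EP, Au]. Comparing disks on nearby fibres of a degeneration follows [NNU] and Galkin–Mikhalkin [GM]. Finding a critical point by minimising on the positive orthant is the argument of [Ga]. These steps are all proved below.

## 2. Standard tools

Besides textbook geometry and Gromov compactness for disks [Fr], we use the following two inputs. Throughout, $D$ is the closed unit disk.

### 2.1. The disk potential

Let $L$ be a monotone Lagrangian torus in a closed symplectic manifold. Give it the orientation and spin structure defined by a framing of $TL$. Fix a compatible almost complex structure $J$ and a point $P\in L$.

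Call a $J$-holomorphic disk $u$ with boundary on $L$ and $u(1)=P$ *regular* if its linearised Cauchy–Riemann operator is onto and evaluation at $1$ maps the kernel onto $T_PL$. Suppose all such disks of Maslov index 2 are regular. Then there are finitely many modulo $\mathrm{Aut}(D,1)$, and the disk potential is
$$W_L=\sum_u \operatorname{sign}(u)\,[\partial u]\in\mathbb Z[H_1(L)].$$
We use three standard facts.

* **Invariance** [EP, Au, BC]. $W_L$ is independent of $J$ and $P$. Changing the spin structure changes only the signs of its coefficients. So the sum $N(L)$ of the absolute values of the coefficients is a symplectomorphism invariant.
* **Signs** [Cho; FOOO, Ch. 8]. The sign of $u$ depends only on the isomorphism class of its linear data: the linearised boundary problem, the bundle map $du$, and the homotopy class of the framing along $\partial u$. The *model disk* $D\times\{\mathrm{pt}\}\subset\mathbb C\times(\mathbb C^*)^{d-1}$, with boundary on $(S^1)^d$ and the product framing, has sign $+1$.
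* **Non-displaceability** [BC, Prop. 3.3.1; Sh, Prop. 4.2]. If $W_L$ has a critical point on $\mathrm{Hom}(H_1(L),\mathbb C^*)$, then $L$ is non-displaceable.

### 2.2. The classical degeneration

Let $\nu_0,\dots,\nu_M\in\{0,1\}^G$ be the 0/1 matrices with weakly increasing rows and columns. They are the vertices of the order polytope $\Pi$, which consists of all such matrices with entries in $[0,1]$.

**Fact** (Sturmfels [St, Prop. 11.10], Gonciulea–Lakshmibai [GL]; see [BCKS, §3]). *There is a flat family $\mathcal X\subset\mathbb P^M\times\mathbb C$ whose fibres $X_t$, $t\ne0$, are projectively equivalent to the Plücker-embedded Gr(k,n). Its fibre $X_0$ is the normal toric variety with dense orbit*
$$O=(\mathbb C^*)^d\hookrightarrow\mathbb P^M,\qquad z\mapsto[z^{\nu_0}:\dots:z^{\nu_M}].$$

Scale the Fubini–Study form $\omega$ so that a line has area $n$. For $t\neq0$ we then have $[\omega]=c_1(X_t)$, and $X_t$ is symplectomorphic to Gr(k,n) by Moser's theorem.

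Put $c_{ij}=i+j-1$. On $O$ we have $\omega=d\lambda$, where
$$\lambda=\sum_{p\in G}\mu_p\,\frac{d\arg z_p}{2\pi},\qquad 
\mu(z)=n\,\frac{\sum_l|z^{\nu_l}|^2\nu_l}{\sum_l|z^{\nu_l}|^2}-c. \tag{1}$$
As a function of $\log|z|\in\mathbb R^d$, the moment map $\mu$ has positive definite derivative. It is a diffeomorphism onto the interior of the lattice polytope
$$\Delta=n\Pi-c=\{\eta\in\mathbb R^d:\ \langle\eta,r_a\rangle\ge-1\text{ for all arrows }a\};$$
see [Fu, §4.2]. Define
$$\psi(v)=-\min_{\eta\in\Delta}\langle\eta,v\rangle .$$

**Lemma 3.** *For $v\in\mathbb Z^d\setminus\{0\}$, the number $\psi(v)$ is a positive integer. It equals $1$ exactly when $v$ is one of the $r_a$.*

*Proof.* The first claim holds because $\Delta$ is a lattice polytope with $0$ in its interior. By polar duality, $\{\psi\le1\}$ is the convex hull of the $r_a$.

Identify $\mathbb Z^d$ with the vectors of sum zero in $\mathbb Z^{G\cup\{*\}}$. The $r_a$ become distinct vectors of length $\sqrt2$, which is the least length of a nonzero lattice vector. All other points of their convex hull are strictly shorter. ∎

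The proof also shows that every $r_a$ is a vertex of this convex hull. So each arrow $a$ gives a facet of $\Delta$, and hence a codimension one orbit $O_a$ in the smooth locus $X_0^{\rm sm}$. The form $\Omega=\bigwedge_p dz_p/z_p$ has a simple pole along each $O_a$.

## 3. The torus

Let $w\in\{0,1\}^G$ be the indicator vector of $A$. Then $\langle w,r_a\rangle$ is $1$, $-1$ or $0$ according as $a$ is entering, leaving or neutral. Hence **both $w$ and $-w$ lie in $\Delta$**, and therefore
$$\psi(v)\ge|\langle w,v\rangle|\qquad\text{for all }v. \tag{2}$$

Put $f=z^w$. Let $g_1,\dots,g_{d-1}$ be the coordinates $z_p$, with one cell of $A$ omitted. Then $(f,g)$ are coordinates on $O$, and $\Omega=\pm\frac{df}{f}\wedge\bigwedge_j\frac{dg_j}{g_j}$.

Consider
$$Z=\mu^{-1}\{sw:\ -1<s<1\}\subset O.$$
On $Z$ the arguments of the $z_p$ are arbitrary, and their moduli are smooth functions of $s$. If $H$ is the derivative of $\mu$ with respect to $\log|z|$, then
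$$\frac{d}{ds}\log|f|=\langle w,H^{-1}w\rangle>0 .$$
So $s$ is a smooth increasing function of $|f|$, and
$$Z=\{f\in R,\ \ |g_j|=b_j(f)\text{ for all }j\}$$
for an open annulus $R\subset\mathbb C^*$ and smooth positive functions $b_j$.

By (1), $\lambda|_Z=s\,d\arg f/2\pi$. Thus $\omega|_Z$ is the pullback of the area form $ds\wedge d\arg f/2\pi$ on $R$, which has total area 2.

Choose a smoothly embedded closed disk $E\subset R$ of area 1, and set
$$L=Z\cap f^{-1}(\partial E)\cong\partial E\times(S^1)^{d-1}.$$
This is a Lagrangian torus in $O$. We give it the product framing.

Let $E'=\mathbb P^1\setminus\operatorname{int}E$. This is a closed disk whose interior contains both $0$ and $\infty$.

A loop in $L$ has a class $v\in H_1(O)=\mathbb Z^d$ and a degree $l$ over $\partial E$. Since $\partial E$ does not wind around $0$, the pair $(v,l)$ identifies $H_1(L)$ with $(w^\perp\cap\mathbb Z^d)\oplus\mathbb Z$. We write this class as the monomial $x^vy^l$.

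## 4. Disks in the toric variety

Let $u:(D,\partial D)\to(X_0,L)$ be holomorphic as a map to $\mathbb P^M$. It is allowed to meet the singular locus of $X_0$.

The functions $z_p\circ u$ are meromorphic. Let $v_\zeta\in\mathbb Z^d$ be the vector of their orders at $\zeta$. It is nonzero exactly at the finitely many interior points where $u(\zeta)\notin O$. We call these points *punctures*.

The function $F=f\circ u$ has order $\langle w,v_\zeta\rangle$ at $\zeta$, and it maps $\partial D$ into $\partial E$. By the argument principle, it takes every value in $\operatorname{int}E$ the same number $\delta$ of times, counted with multiplicity. Likewise, it takes every value in $\operatorname{int}E'$ the same number $\delta'$ of times.

**Lemma 4.**
$$\int_D u^*\omega=\delta+\delta'+\sum_{\text{punctures }\zeta}\Big(\psi(v_\zeta)-|\langle w,v_\zeta\rangle|\Big). \tag{3}$$
*Every term on the right is a nonnegative integer.*

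*Proof.* The map $F:\partial D\to\partial E$ has degree $\delta-\delta'$, and $E$ has area 1. Hence $\int_{\partial D}u^*\lambda=\delta-\delta'$.

Near a puncture $\zeta$, the dominant terms in (1) are those for which $\langle\nu_l,v_\zeta\rangle$ is least. So the integral of $u^*\lambda$ over a small circle around $\zeta$ tends to $\min_{\eta\in\Delta}\langle\eta,v_\zeta\rangle=-\psi(v_\zeta)$. By Stokes' theorem, the area is $\delta-\delta'+\sum\psi(v_\zeta)$.

Finally, $F$ has $\delta'$ zeros and $\delta'$ poles, so $\sum|\langle w,v_\zeta\rangle|=2\delta'$. This proves (3). The last claim follows from (2). ∎

Fix a point $P\in L$.

**Lemma 5.** *Modulo $\mathrm{Aut}(D,1)$, the disks of area $1$ with $u(1)=P$ are exactly the following. All of them lie in $X_0^{\rm sm}$.*

| type | number of disks | $F$ | order vectors at punctures | $[\partial u]$ |
|---|---|---|---|---|
| I | one | Riemann map onto $E$ | none | $y$ |
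| II | one for each pair of an entering arrow $a$ and a leaving arrow $b$ | Riemann map onto $E'$ | $r_a$ at $F^{-1}(0)$, and $r_b$ at $F^{-1}(\infty)$ | $x^{r_a+r_b}/y$ |
| III | one for each neutral arrow $a$ | constant | $r_a$ at a single point | $x^{r_a}$ |

*Proof.* Exactly one term in (3) equals 1, and the others vanish. By Lemma 3, a puncture that is neither a zero nor a pole of $F$ contributes at least 1.

* If $\delta=1$, then $\delta'=0$. By the open mapping theorem, $F$ is a Riemann map onto $E$. It has no zeros or poles, so there are no punctures.
* If $\delta'=1$, then $F$ is likewise a Riemann map onto $E'$. Its simple zero and its simple pole are the only punctures. Both have $\psi(v_\zeta)=1$, so Lemma 3 gives the stated order vectors.
* If $\delta=\delta'=0$, then $F$ takes values in $\partial E$, so it is constant. There is exactly one puncture, with $\psi(v_\zeta)=1$ and $\langle w,v_\zeta\rangle=0$. By Lemma 3, $v_\zeta=r_a$ for a neutral arrow $a$.

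Conversely, fix a type and the arrows. The map $F$ with $F(1)=f(P)$, together with the positions of the punctures, is unique up to $\mathrm{Aut}(D,1)$. In types I and II, $F$ is a diffeomorphism of closed disks because $\partial E$ is smooth.

Each $g_j\circ u$ must be a meromorphic function with a prescribed divisor, with modulus $b_j\circ F$ on $\partial D$, and with value $g_j(P)$ at $1$. There is exactly one such function. It is a quotient of finite Blaschke products times $e^h$, where $h$ is holomorphic and $\operatorname{Re}h$ solves the Dirichlet problem with boundary values $\log (b_j\circ F)$.

The resulting map extends over each puncture. Indeed, use the toric chart $O\cup O_a\cong\mathbb C\times(\mathbb C^*)^{d-1}$. Having order vector $r_a$ means that the first coordinate has a simple zero and the others have order zero. So $u$ meets $O_a$ transversally there, and stays in $X_0^{\rm sm}$.

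The disk has area 1 by (3). Its boundary class is $(\sum v_\zeta,\ \delta-\delta')$. ∎

**Lemma 6.** *Each disk in Lemma 5 has Maslov index $2$, is regular, and has sign $+1$.*

*Proof.* We choose holomorphic vector fields $\xi_1,\dots,\xi_{d-1}$ on $X_0^{\rm sm}$ that come from the Lie algebra of $(\mathbb C^*)^d$ and are tangent to $L$ along $\partial u$. Write $\partial_\theta u$ for the derivative of $u$ along $\partial D$.

In types I and II, let $\xi_j$ generate the rotation of $g_j$ in the coordinates $(f,g)$. Then $\Omega(u',\xi_1,\dots,\xi_{d-1})$ is a nonzero constant times $F'/F$.

In type III we may take $u(\zeta)=\zeta^{r_a}\cdot P$. Choose the $\xi_j$ so that at $P$ they complete $\partial_\theta u(1)$ to a real basis of $T_PL$. The circle $\{\zeta^{r_a}:|\zeta|=1\}$ preserves $L$, its framing, and the $\xi_j$. So the $\xi_j$ are tangent to $L$ along all of $\partial u$. Here $\Omega(u',\xi_1,\dots,\xi_{d-1})$ is a nonzero constant times $1/\zeta$.

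In every case this function has no zeros on $D$, and has simple poles exactly at the punctures. There $u$ crosses a simple pole of $\Omega$ transversally. Hence $(u',\xi_1,\dots,\xi_{d-1})$ is a holomorphic frame over all of $D$, and
$$(u^*TX_0,\ (\partial u)^*TL)\cong(TD,T\partial D)\oplus(\mathbb C,\mathbb R)^{d-1},$$
with $du$ the inclusion of the first summand. This is the linear problem of the model disk. It has Maslov index 2, zero cokernel, and kernel $\mathfrak{aut}(D)\oplus\mathbb R^{d-1}$. The kernel evaluates onto $T_PL$, so $u$ is regular.

For the sign, compare the boundary frame $(\partial_\theta u,\xi_1,\dots,\xi_{d-1})$ with the product framing of $L$. In types I and II they differ by a loop of real triangular matrices. In type III they differ by a constant matrix. After replacing $\xi_1$ by $-\xi_1$ if necessary, the two frames are therefore homotopic. So $u$ has the sign of the model disk. ∎

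## 5. Proof of Theorem 1

### Step 1: moving the torus to the Grassmannian

Choose a relatively compact open set $V\subset X_0^{\rm sm}$ that contains $L$ and the finitely many disks of Lemma 5.

By flatness, $\mathcal X\to\mathbb C$ is a submersion of manifolds near $X_0^{\rm sm}$. For small real $t$, symplectic parallel transport gives symplectic open embeddings $\Phi_t:V\to X_t$, with $\Phi_0$ the inclusion. Put $L_t=\Phi_t(L)$ and $P_t=\Phi_t(P)$. The torus $L_A$ will be $L_t$ for a sufficiently small $t>0$.

### Step 2: monotonicity

The boundary classes in Lemma 5 span $H_1(L;\mathbb R)$. To see this, suppose that a functional $(\eta,\tau)\in\mathbb R^d\oplus\mathbb R$ vanishes on all of them. Type I gives $\tau=0$. By types II and III, there is a constant $\kappa$ such that $\langle\eta,r_a\rangle$ equals $\kappa$, $-\kappa$ and $0$ on entering, leaving and neutral arrows respectively. The $r_a$ span $\mathbb R^d$, so $\eta=\kappa w$. The functional therefore vanishes on $w^\perp\oplus\mathbb R=H_1(L;\mathbb R)$.

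For $t\ne0$, consider the homomorphism
$$\text{area}-\tfrac12\,\text{Maslov}:\ H_2(X_t,L_t;\mathbb R)\to\mathbb R .$$
It vanishes on $H_2(X_t;\mathbb R)$ because $[\omega]=c_1$. It vanishes on the disks $\Phi_t\circ u$, which have area 1 and index 2. Since their boundaries span, it vanishes identically. Thus $L_t$ is monotone, and its disks of index 2 have area 1.

### Step 3: the potential

Let $J$ be the standard complex structure. On $V$ we have $\Phi_t^*J\to J$ as $t\to0$. By Lemma 6 and the implicit function theorem, each disk of Lemma 5 continues to a regular holomorphic disk in $(X_t,L_t)$ through $P_t$. The continuation is locally unique modulo $\mathrm{Aut}(D,1)$, and it has the same index, boundary class and sign.

We claim that for small $t>0$ there are no other index 2 disks through $P_t$. Suppose instead that $u_i$ are other such disks, with $t_i\to0$.

We apply Gromov compactness in $\mathbb P^M$. As $L$ is only isotropic there, we first reduce to the usual setting of a fixed Lagrangian boundary condition. The normal bundle of the free orbit $O\subset\mathbb P^M$ is trivial. By the isotropic neighbourhood theorem, a neighbourhood of $L$ is therefore modelled on $T^*L\times\mathbb C^{M-d}$. The product of $L$ with small circles through $0\in\mathbb C$ is a closed Lagrangian $\Lambda\supset L$. Extend the isotopy $L_t$ to a smooth isotopy $\Psi_t$ of $\mathbb P^M$ with $\Psi_0=\mathrm{id}$. The disks $\Psi_{t_i}^{-1}\circ u_i$ have boundary in $L\subset\Lambda$, are holomorphic for the tame structures $\Psi_{t_i}^*J\to J$, and have areas tending to 1.

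A subsequence therefore converges to a stable holomorphic disk of total area 1. Its image lies in $X_0$ because $\mathcal X$ is closed, and its boundary lies in $L$. Nonconstant spheres have area at least $n>1$. Nonconstant disks have positive integer area by Lemma 4. So there is no bubbling.

After reparametrising and passing to a further subsequence, the $u_i$ converge smoothly to a disk of area 1 through $P$. This limit is one of the disks of Lemma 5. For large $i$, the disk $u_i$ then lies in $\Phi_{t_i}(V)$, and by local uniqueness it is the continuation of the limit. This contradiction proves the claim.

Summing the last column of the table in Lemma 5 gives
$$W_{L_A}=y+S_0+S_+S_-/y .$$
All signs are positive, so $N(L_A)=1+m_0+m_+m_-$.

### Step 4: non-displaceability

The origin is an interior point of the convex hull of the $r_a$. So
$$S=S_0+S_++S_-=\sum_a x^{r_a}$$
tends to infinity as $\log x\to\infty$ in $\mathbb R^d$. It therefore attains a minimum at some $x^*\in\mathbb R_{>0}^d$.

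The derivative of $S$ in the logarithmic direction $w$ is $S_+-S_-$. Hence $S_+(x^*)=S_-(x^*)$. Call this positive number $y^*$. At $(x^*,y^*)$ we have
$$\partial_yW_A=1-\frac{S_+S_-}{y^2}=0,\qquad 
d_xW_A=dS_0+\frac{S_-}{y}\,dS_++\frac{S_+}{y}\,dS_-=dS=0 .$$

The restriction map $(\mathbb C^*)^d\times\mathbb C^*\to\mathrm{Hom}(H_1(L_A),\mathbb C^*)$ is a submersion. So the image of $(x^*,y^*)$ is a critical point of the disk potential, and $L_A$ is non-displaceable. ∎
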